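\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pt}{\tilde p}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Removal of Power-like IR-singularities\\
in Noncommutative $\phi^4$-Theory to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\phi^4$-theory on four-dimensional Moyal space, with its original
action and the three usual counterterms. We prove that one bounded linear field
redefinition removes the power-like IR-singularities of all vertex functions, at
every order of the resummed perturbation series. Up to logarithms, the term of
order $n$ is $O(g^n)$ uniformly in the momenta. The massless case is included.
A logarithmic singularity of the four-point function survives every field
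redefinition that is regular at nonzero momenta.
\end{abstract}

\section{Introduction}

This letter concerns the UV/IR-mixing in the Euclidean model
\begin{equation}\label{action}
 S=\int d^4x\left(\frac12(\partial_\mu\phi\,\partial^\mu\phi+m^2\phi^2)
   +\frac{g^2}{4!}\,\phi\star\phi\star\phi\star\phi\right).
\end{equation}
The star product is fixed by
\begin{equation}
 \e^{\im p\cdot x}\star\e^{\im q\cdot x}
 =\e^{-\frac{\im}{2}p\times q}\,\e^{\im(p+q)\cdot x},\qquad
 p\times q=p\cdot\tilde q,\qquad \tilde q^\mu=\theta^{\mu\nu}q_\nu ,
\end{equation}
where $\theta$ is any real invertible antisymmetric matrix.

The phases of nonplanar graphs \cite{Filk} turn UV-divergences into
singularities at small momenta. These make the integrals of higher orders diverge
\cite{MRS,CR}. Grimstrup et al.\ \cite{G} removed the quadratic singularity of
the one-loop two-point function by a field redefinition. They observed that it
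reappears in the higher vertex functions, and asked whether an infinite chain of
redefinitions could remove the singularities altogether.

The model becomes renormalizable if the action is changed. Grosse and Wulkenhaar
\cite{GW} add an oscillator potential. Gurau, Magnen, Rivasseau and Tanasa
\cite{GMRT} add a term $\phi\,\pt^{-2}\phi$ to the free action, and their
estimates treat its coefficient as a fixed constant (see also \cite{MRT}).
Nonlocal subtractions were studied at low orders in \cite{BPHZ}. For the unchanged
action, flow equations were used in \cite{GP2,Sarkar} to discuss UV-renormalization
in the presence of an IR-cutoff. The work closest to ours is that of Griguolo and
Pietroni \cite{GP1,GP2}. They proposed a resummation for the IR-region and computed
the next-to-leading self-energy. To our knowledge, the general term of their
series has not been estimated.

We supply this estimate for all orders and all vertex functions, uniformly in the
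coupling and the momenta. It answers the question of \cite{G}: the power-like
singularities can all be removed, but a logarithmic one cannot. Uniformity is
essential here. The resummed propagator depends on $g$, so finiteness at a fixed
propagator, as in \cite{GMRT}, does not show that higher terms are smaller.

Section \ref{known} recalls the one-loop results and the resummation. Section
\ref{refo} contains the theorems, their proof and some comments. We close with
the questions that remain open.

\section{One-loop effective action and resummation}\label{known}

Write $\int_k=\int d^4k/(2\pi)^4$. The nonplanar tadpole is \cite{MRS}
\begin{equation}\label{tad}
 \frac{g^2}{6}\int_k\frac{\e^{\im k\times p}}{k^2+m^2}
 =a\,\frac{mK_1(m|\pt|)}{|\pt|}=\frac{a}{\pt^2}+O(\ln|\pt|),
 \qquad a=\frac{g^2}{24\pi^2}.
\end{equation}
(The value $g^2/96\pi^2$ quoted in \cite{G} is the coefficient of
$(\pt/2)^{-2}$.) The redefinition of \cite{G} is
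\begin{equation}\label{old}
 \phi(p)\to\Big(1-\frac12\,\frac{a}{(p^2+m^2)\,\pt^2}\Big)\phi(p).
\end{equation}
It is unbounded, and so it attaches a pole to each leg of every vertex.

The resummation of \cite{GP1} adds $a/\pt^2$ to the free action and subtracts it
in the interaction. We count orders with a formal parameter $t$. Fix a smooth
radial function $0\le\chi\le1$, equal to $1$ for $|p|\le1$ and to $0$ for
$|p|\ge2$. With the UV-cutoff $\kappa(p)=\chi(p/\Lambda_0)$, set
\begin{multline}\label{St}
 S_t=\frac12\int_p\phi(p)\phi(-p)\Big(\frac{p^2+m^2}{\kappa}
   +(1-t)\frac a{\pt^2}+\delta m^2+\delta z\,p^2\Big)\\
   +\frac{\lambda_0}{4!}\int d^4x\;\phi\star\phi\star\phi\star\phi ,
\end{multline}
where $\lambda_0=tg^2+O(t^2)$ and $\delta m^2,\delta z=O(t)$. At $t=1$ the
nonlocal quadratic term cancels, and $S_t$ is \eqref{action} with its usual
counterterms. The propagator of the expansion in $t$ is
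\begin{equation}\label{C}
 C(p)=\frac{\kappa}{p^2+m^2+\kappa a/\pt^2}.
\end{equation}
Since $C\,a/\pt^2\to1$ as $p\to0$, the number of vertices of a graph does not
determine its size in $g$.

\section{Reformulation to all orders}\label{refo}

We replace \eqref{old} by
\begin{equation}\label{new}
 \phi(p)\to Z(p)^{1/2}\phi(p),\qquad
 Z(p)=\frac{p^2+m^2}{p^2+m^2+a/\pt^2}\le1 .
\end{equation}
The two agree to first order in $a$. If $\Gamma^{(N)}$ are the 1PI functions of
$S_t$, those of the redefined action are
$\Gamma'^{(N)}=\Gamma^{(N)}\prod_iZ(p_i)^{1/2}$. A subscript $n$ denotes the
coefficient of $t^n$. Without cutoff, $\Gamma_0'^{(2)}=p^2+m^2$.

For a set $I$ of legs let $P_I=\sum_{i\in I}p_i$. Define
\begin{equation}
 \mu^2=m^2+\frac{g}{\|\theta\|},\quad \epsilon=\mu^2\|\theta\|,\quad
 \ell=\ln\Big(3+\frac1\epsilon+\frac{|p|}{\mu}+\sum_I\frac{\mu}{|P_I|}\Big),
\end{equation}
where $I$ runs over the nonempty proper subsets of the legs. The momenta are
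\emph{non-exceptional} if $\ell$ is finite.

\begin{theorem}\label{T1}
Let $m\ge0$ and $0<g\le1$. The series $\lambda_0,\delta m^2,\delta z$ can be
chosen so that every $\Gamma_n'^{(N)}$ converges at non-exceptional momenta as
$\Lambda_0\to\infty$. For $n\ge1$ the limits satisfy
\begin{align}
 |\Gamma_n'^{(2)}(p)|&\le K\,g^n\,(p^2+m^2)\,\ell^K,\label{main2}\\
 |\Gamma_n'^{(N)}(p_1,\dots,p_N)|&\le K\,g^{n+1}\mu^{4-N}\,\ell^K
   \prod_{i=1}^NZ(p_i)^{1/2},\qquad N\ge4.\label{mainN}
\end{align}
The constant $K$ depends on $N,n,m,\theta,\chi$, but not on $g$ or the momenta.
\end{theorem}

If one allows a nonlocal quadratic counterterm, no resummation is needed.

\begin{theorem}\label{T2}
Let $m>0$. There is a series $\Pi(p)=O(g^2)$ with the following property. Expand
$S-\frac12\int_p\Pi(p)\phi(p)\phi(-p)$, with the three usual counterterms, in
powers of $g^2$ around the unchanged propagator $\kappa/(p^2+m^2)$. Then all
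coefficients of $\Pi$ and of the 1PI functions converge at non-exceptional momenta
as $\Lambda_0\to\infty$. The latter are bounded by $K(p^2+m^2)\ell^K$ for $N=2$
and by $K\ell^K$ for $N\ge4$, where now $\mu=m$.
\end{theorem}

The proof applies flow equations \cite{Pol,KKS} to ribbon graphs, as in \cite{GW},
and uses the phases through integration by parts, as in \cite{GMRT}. We work with
skeleton graphs, whose renormalization in commutative theories is treated in
\cite{2PI}. Symplectic covariance provides the regularity needed to put the
self-energy back into the lines.

From now on we use units with $\mu=1$. Then
\begin{equation}\label{units}
 g\le\epsilon\le K,\qquad m^2+g/\epsilon=1,\qquad
 K^{-1}\epsilon|p|\le|\pt|\le\epsilon|p| .
\end{equation}
The letter $K$ denotes constants independent of $g$, the cutoffs and the momenta.
We write $\jp p=(1+p^2)^{1/2}$.

\subsection{Skeleton graphs}

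Our graphs are connected four-valent ribbon graphs with labelled legs. They have
no automorphisms. Each vertex carries the factor $u_0=-\lambda_0/6$ and the phase
$\exp(-\frac\im2\sum_{i<j}q_i\times q_j)$ of its cyclically ordered incoming
momenta. Let $I_G$ be the Feynman integral of $G$ without the factors $u_0$.

A \emph{subgraph} $H$ is a connected graph formed by some vertices and some of the
lines between them. All other half-lines at these vertices are its legs. It has
$V$ vertices, $N$ legs and genus $h$. For a face $b$ of $H$, let $P_b$ be the total
momentum of the legs on $b$. We call $H$ \emph{regular} if $h=0$ and all legs lie
on one face. Two facts about the phases are needed.

\begin{itemize}
\item[(P1)] The total phase of a regular graph is
$\exp(-\frac\im2\sum_{i<j}p_i\times p_j)$, with the legs in their cyclic order
\cite{Filk}. For $N=2$ it equals $1$.
\item[(P2)] Sending an extra momentum $k$ around a face $b$ multiplies the total
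phase by $\e^{\mp\im k\times P_b}$.
\end{itemize}
To see (P2), note that the shift $(q_i,q_{i+1})\to(q_i+k,q_{i+1}-k)$ at one corner
changes $\sum_{i<j}q_i\times q_j$ by $k\times(q_i+q_{i+1})$. In the sum over the
corners of $b$ the lines cancel and each leg occurs twice. This gives the first
variation. It does not depend on the loop momenta, so it is exact.

A graph $G$ is a \emph{skeleton} if every proper subgraph has at least four legs.
Form its closure $\bar G$ by joining the legs into one line if $N=2$, and by
attaching them to a new vertex if $N\ge4$. All cuts of $\bar G$ are even, and $G$
is a skeleton exactly when $\bar G$ has no cut of two lines.

Fix a skeleton $G$. The momenta of a subgraph are always understood to come from a
momentum-conserving assignment on $G$. We write $P\equiv0$ if $P$ vanishes for all
such assignments. A subgraph is \emph{flat} if $h=0$ and $P_b\equiv0$ for all its
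faces. Regular subgraphs are flat. If $G$ is regular, all its subgraphs are flat,
by (P1) and (P2).

\begin{lemma}\label{L1}
\emph{(i)} No line of $G$ has momentum $\equiv0$. A flat subgraph $H$ with four legs
is regular, except possibly when $G$ is regular with two legs and
$H=G\setminus e$ for a line $e$.

\emph{(ii)} Contracting a regular four-leg subgraph of a skeleton to a vertex gives
a skeleton. Inserting a regular four-leg skeleton $\gamma$ into a vertex of a
skeleton $G'$ gives a skeleton, unless $G'$ is a planar tadpole. Both operations
preserve one-particle irreducibility.
\end{lemma}

\begin{proof}
(i) For distinct lines $e,f$ of $\bar G$ there is a cycle through $e$ that avoids
$f$. Hence no line has momentum $\equiv0$, and two half-lines have identically
opposite momenta only if they form one line. If $H$ is flat and not regular, it
therefore has two faces with two legs each, and each pair forms a line of $\bar G$.
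Then $H$ and these two lines make up all of $\bar G$. So $G$ has two legs and
$H=G\setminus e$. Both ends of $e$ lie on one face of $H$ and both legs of $G$ on
another, so $G$ is regular.

(ii) A two-leg subgraph of the contracted graph lifts to one of the original graph.
This proves the first claim. Now suppose that the insertion creates a cut of two
lines in the closure. The cut must divide the vertices of $\gamma$ into two sets.
Each set has at least four legs, so at least two lines of $\gamma$ join them. These
lines are then the whole cut. Each set has exactly four legs, is therefore
connected, and carries two legs of $\gamma$. Further vertices on either side would
give a cut of at most two lines in $\bar G'$. So $\bar G'$ is a single vertex with
two loops, each joining two legs of the same set. Since $\gamma$ is regular and the
two sets are disjoint and connected, these legs are cyclically adjacent. Thus $G'$
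is a planar tadpole. The last claim holds because a four-leg skeleton has no bridge.
\end{proof}

\subsection{Bounds from the flow equation}

Let $\Lambda\ge0$ be the flow parameter. For a subgraph $H$ with leg momenta $p$ we
now put
\begin{equation}\label{ell}
 \ell=\ln\Big(3+\epsilon^{-1}+\Lambda+|p|+\sum_{I:\,P_I\not\equiv0}|P_I|^{-1}\Big),
\end{equation}
where $I$ runs over sets of legs of $H$. For a function of one momentum $p$, the sum
is $|p|^{-1}$. We write $F\preceq w$ if, wherever $\ell$ is finite,
\begin{equation}
 \lim_{\Lambda_0\to\infty}F\ \text{ exists},\qquad\text{and}\qquad
 |F|\le K\,w\,\ell^K\quad\text{for all }\Lambda_0\ge\e^{1/g}.
\end{equation}
Below we check the bounds. In each step the existence of the limit then follows by
dominated convergence. For functions of one momentum, $F\preceq^*w$ means that
$|p|^{|\alpha|}\partial^\alpha F\preceq w$ for every multi-index $\alpha$.

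A \emph{line of type} $d\ge0$ is a family $D^\Lambda\in C_c^\infty(\mathbb R^4)$,
continuous and piecewise smooth in $\Lambda$, which at fixed $\Lambda_0$ vanishes
for large $\Lambda$. Its derivative $\dot D=\partial_\Lambda D^\Lambda$ must satisfy
\begin{equation}\label{line}
\begin{aligned}
 \partial^\alpha\dot D&\preceq\Lambda^{-3-d-|\alpha|},&
   \operatorname{supp}\dot D&\subset\{\Lambda\le|q|\le2\Lambda\}&&(\Lambda>1),\\
 \dot D&\preceq1,&\operatorname{supp}\dot D&\subset\{|q|\le2\}&&(\Lambda<1).
\end{aligned}
\end{equation}
Any $D\in C_c^\infty$ with $D\preceq^*\jp q^{-2-d}$ gives such a family, with
$D^0=D$. One takes $D^\Lambda=D\,(1-\Lambda\chi(q))$ for $\Lambda\le1$ and
$D^\Lambda=D\,(1-\chi(q/\Lambda))$ for $\Lambda\ge1$.

Give each line $e$ of $G$ a family $D_e^\Lambda$ and a declared type $d_e$. Let $d$
be the sum of the types in $H$. A \emph{part} is a flat subgraph with four legs, at
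least one line, and $d=0$. Define
\begin{equation}\label{R}
 R_H^\Lambda=\sum_{\mathcal F}I^\Lambda_{H/\mathcal F}
     \prod_{\gamma\in\mathcal F}c(\gamma).
\end{equation}
Here $\mathcal F$ runs over the sets of vertex-disjoint parts in $H$, including the
empty set and, if $H$ is a part, $\{H\}$. In $H/\mathcal F$ each regular part is
contracted to a Moyal vertex. A non-regular part $G\setminus e$ is contracted to a
vertex with phase $1$. The constants $c(\gamma)$ are fixed recursively by
$R^{1}_\gamma(0)=0$. For fixed types, $R_H$ is multilinear in the lines.

We use three identities. At finite $\Lambda_0$ all integrands are smooth and
compactly supported, so the manipulations are legitimate. First, the sets
$\mathcal F$ that do not contain a line $e$ are those of $H\setminus e$. Hence
\begin{equation}\label{flow}
 \partial_\Lambda R_H=\sum_{e\text{ bridge}}\dot D_e(q_e)\,R_{H_1}R_{H_2}
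  +\sum_{e\text{ not a bridge}}\int_q\dot D_e(q)\,R_{H\setminus e}(p,q,-q),
\end{equation}
where $H_1,H_2$ are the components of $H\setminus e$.

Second, let $\Lambda\ge1$. Write $R_H[\partial D_e]$ for the amplitude in which
$D_e^\Lambda$ is replaced by its gradient, declared to be of type $d_e+1$. The sets
$\mathcal F$ that contain $e$ are absent from this amplitude. If $G$ is not regular,
all parts are regular by Lemma \ref{L1}, and contracting them preserves the faces
that carry legs. Shift the loop momenta around such a face $b$ in each term of
\eqref{R}. By (P2),
\begin{equation}\label{face}
 \tilde P_b\,R_H=\im\sum_e\sigma_e\,R_H[\partial D_e],\qquad\sigma_e\in\{0,\pm1\}.
\end{equation}

Third, let $H$ be flat with $N\le4$. By Lemma \ref{L1} and (P1), all terms of
\eqref{R} have the same phase, and it does not depend on the loop momenta. (For a
non-regular $H=G\setminus e$ it is the phase of $G/\mathcal F$, which is $1$.) Let
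$r_H$ be $R_H$ without this phase. Route each independent leg momentum $p_i$ along a
fixed path in $H$. This also routes it in every $H/\mathcal F$, so for $\Lambda\ge1$
\begin{equation}\label{route}
 \partial_{p_i}r_H=\sum_e\sigma_{ie}\,r_H[\partial D_e],
 \qquad\sigma_{ie}\in\{0,\pm1\}.
\end{equation}

\begin{proposition}
Let $w_H=\Lambda^{4-N-d}(1+\epsilon\Lambda^2)^{-4h}$. For $\Lambda\ge1$, every face
$b$ of $H$ and every $M\ge0$,
\begin{align}
 \Lambda\partial_\Lambda R_H&\preceq w_H\,(1+\epsilon\Lambda|P_b|)^{-M},\label{A}\\
 R_H&\preceq w_H\,(1+\epsilon\Lambda|P_b|)^{-M}\qquad\text{if }N\ge4.\label{B}
\end{align}
If $G$ is regular, both hold at all momenta, with the sum in \eqref{ell} omitted.
For $\Lambda<1$ one has $\partial_\Lambda R_H\preceq1$, and $R_H\preceq1$ if $N\ge4$.
\end{proposition}

\begin{proof}
First let $\Lambda\ge1$, where only the first line of \eqref{line} is used. We argue
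by induction on the number of lines of $H$, for all $G$ and all types at once. A
single vertex satisfies the claims. The graphs on the right of \eqref{flow} are
proper subgraphs of $G$, so they have at least four legs and obey \eqref{B}.

\emph{Step 1: \eqref{A} for $M=0$.} For a bridge, $N_1+N_2=N+2$ and $h_1+h_2=h$. Each
partial sum of momenta of $H_1$ or $H_2$ is, up to sign, a partial sum for $H$. The
term is therefore $\preceq\Lambda^{-3-d_e}w_{H_1}w_{H_2}=w_H/\Lambda$.

Let $e$ not be a bridge. A partial sum for $H\setminus e$ is either a partial sum for
$H$ or of the form $\pm(q-q_1)$ with $q_1$ independent of $q$. So the logarithm
\eqref{ell} of $H\setminus e$ is at most $K\ell$ plus finitely many terms
$\ln(3+|q-q_1|^{-1})$. Uniformly in $q_0$ and $q_1$,
\begin{equation}\label{int}
 \int_{|q|\le2\Lambda}\!d^4q\;\frac{\ln^j(3+|q-q_1|^{-1})}{(1+\epsilon\Lambda|q-q_0|)^M}
 \le K\Lambda^4\times
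 \begin{cases}1,&M=0,\\[1mm]
 \dfrac{\ln^j(3+\Lambda)}{(1+\epsilon\Lambda^2)^4},&M=5.\end{cases}
\end{equation}
The first bound holds because the logarithm is locally integrable. It implies the
second if $\epsilon\Lambda^2\le1$. Otherwise one rescales $q-q_0$ by
$(\epsilon\Lambda)^{-1}$ and integrates over $\mathbb R^4$.

If both ends of $e$ lie on one face of $H\setminus e$, then $H\setminus e$ has genus
$h$, and we use $M=0$. If they lie on different faces, $H\setminus e$ has genus $h-1$.
One of these faces has momentum $q-q_0$, and we use $M=5$ for it. In both cases the
term is $\preceq w_H/\Lambda$.

\emph{Step 2: \eqref{A} for all $M$.} There is nothing to prove if $P_b\equiv0$.
Otherwise $G$ is not regular, and we apply \eqref{face} repeatedly. Each application
raises $d$ by one and keeps the number of lines. Step 1 then gives
$|\tilde P_b|^M\Lambda\partial_\Lambda R_H\preceq\Lambda^{-M}w_H$ for integer $M$.
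Together with \eqref{units} this is \eqref{A}.

\emph{Step 3: \eqref{B} if $H$ is not a part.} Every term of \eqref{R} contains a
line, so $R_H^\Lambda=-\int_\Lambda^\infty\partial_sR_H^s\,ds$. Insert \eqref{A},
whose factors are all non-increasing in $s$. If $4-N-d<0$, the power of $s$ makes the
integral converge, and \eqref{B} follows. Otherwise $N=4$, $d=0$ and $H$ is not flat.
Then either $h\ge1$ or some face $b'$ has $P_{b'}\not\equiv0$. The integral $\int ds/s$
is cut off at $s\sim\epsilon^{-1/2}$ in the first case, and at
$s\sim(\epsilon|P_{b'}|)^{-1}$ in the second. (The geometric mean of two bounds
\eqref{A} supplies the factors for $b$ and $b'$ together.) This costs one more
power of $\ell$.

\emph{Step 4: \eqref{B} if $H$ is a part.} We may assume that $G$ is regular. If it is
not, then $H$ is regular by Lemma \ref{L1}, and we replace $G$ by $H$, which does not
change the parts inside $H$. For regular $G$ every subgraph is flat, so Steps 1--3
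produce no term $|P_I|^{-1}$, and their bounds hold at all momenta. With
$\nu=\max(\Lambda,|p|)$ and $r_H^1(0)=0$ we have
\begin{equation}
 r_H^\Lambda(p)=\int_1^\nu\partial_sr_H^s(0)\,ds
 +\int_0^1p\cdot(\partial r_H^\nu)(\tau p)\,d\tau
 -\int_\Lambda^\nu\partial_sr_H^s(p)\,ds .
\end{equation}
The first and last terms are $\preceq1$ by \eqref{A}. By \eqref{route}, the middle
term involves amplitudes with $d=1$, which Step 3 covers. It is
$\preceq|p|/\nu\le1$. Again no $|P_I|^{-1}$ occurs. This closes the induction.

\emph{Step 5: $\Lambda<1$.} Use a second induction on the number of lines, with
$R^\Lambda_H=R^1_H-\int_\Lambda^1\partial_sR^s_H\,ds$. The momentum of a bridge is a
partial sum $P_I\not\equiv0$, so its logarithm is contained in $\ell$. A loop momentum
ranges over $|q|\le2$, where all powers of the logarithms are integrable. Hence every
term of \eqref{flow} is $\preceq1$.
\end{proof}

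\subsection{The self-energy}

Let $G$ be a skeleton with two legs and lines of types $0$ and $2$. If $G$ is regular
and $d\le2$, let $T_G$ be the Taylor polynomial of degree $2-d$ of $R_G^{1}$ at
$p=0$. Otherwise let $T_G=0$. Put $\bar R_G=R^0_G-T_G$.

\begin{lemma}\label{L2}
\begin{equation}
 \bar R_G(p)\preceq^*
 \begin{cases}
 \jp p^2,& d=0,\ G\text{ regular},\\
 1+\pt^{-2},& d=0,\ h=0,\ G\text{ not regular},\\
 \epsilon^{-1},& d=0,\ h\ge1,\\
 1,& d\ge2.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We first prove the bounds without derivatives. If $G$ is not regular or $d>2$, then
$\bar R_G=-\int_0^\infty\partial_sR_G^s\,ds$. The range $s<1$ contributes $\preceq1$.
Up to logarithms, \eqref{A} bounds the rest by
\[
 \int_1^\infty\frac{s^{1-d}\,ds}{(1+\epsilon s^2)^4},\qquad
 \int_1^\infty\frac{s^{1-d}\,ds}{(1+\epsilon s|p|)^3},\qquad
 \int_1^\infty s^{1-d}\,ds .
\]
The first applies if $h\ge1$, the second if the legs lie on different faces, and the
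third if $d>2$. These give the stated bounds.

Let $G$ be regular with $d\le2$, and put $\nu=\max(1,|p|)$. By the Proposition,
$R_G^0-R_G^\nu\preceq\nu^{2-d}$. By \eqref{route} and \eqref{A}, for $s\ge1$,
\[
 \partial_s\partial^\alpha R_G^s\preceq s^{1-d-|\alpha|}
\]
at all momenta, with no $|p|^{-1}$ in $\ell$. Integrate this from $1$ to $\nu$ at
zero momentum if $|\alpha|\le2-d$, and from $\nu$ to $\infty$ if $|\alpha|=3-d$. The
Taylor coefficients of $R_G^\nu-T_G$ of order $|\alpha|\le2-d$ are then
$\preceq\nu^{2-d-|\alpha|}$, and its derivatives of order $3-d$ are $\preceq\nu^{-1}$.
Taylor's formula gives $R_G^\nu-T_G\preceq\nu^{2-d}$.

For the derivatives, let $A$ be a linear map that preserves $p\times q$. It has
determinant one and preserves all phases. So $I_H[D\circ A](p)=I_H[D](Ap)$, where
$A$ acts on all lines. By induction the constants $c(\gamma)$ are unchanged. Taylor
expansion also commutes with $A$. Hence
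\[
 \bar R_G[D](Ap)=\bar R_G[D\circ A](p).
\]
Differentiate at $A=1$. For each linear vector field $X$ generated by this symplectic
group, multilinearity gives
\begin{equation}
 X\bar R_G=\sum_e\bar R_G[D_e^\Lambda\to XD_e^\Lambda].
\end{equation}
By \eqref{line}, $XD_e^\Lambda$ is again a line of type $d_e$. Thus
$X_1\cdots X_j\bar R_G$ obeys the same bound as $\bar R_G$. The symplectic group does
not depend on $\epsilon$ and acts transitively on $\mathbb R^4\setminus\{0\}$. So each
$\partial/\partial p_\mu$ is a combination of the fields $X$ with smooth coefficients,
homogeneous of degree $-1$. This proves the bounds with $\preceq^*$.
\end{proof}

\subsection{Proof of the theorems}

Write $\Gamma^{(2)}=C^{-1}+\Sigma$, so that the full propagator is
$D=C/(1+C\Sigma)$. At finite $\Lambda_0$ both $C$ and $C/\pt^2$ lie in $C_c^\infty$,
and hence so does each $D_n$. The skeleton expansion reads
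\begin{equation}\label{dyson}
\begin{aligned}
 \Sigma&=-\frac{ta}{\pt^2}+\delta m^2+\delta z\,p^2-\sum_Gu_0^{V}I_G[D],\\
 \Gamma^{(N)}&=-\sum_Gu_0^{V}I_G[D]\qquad(N\ge4).
\end{aligned}
\end{equation}
The sums run over the 1PI skeletons with the given number of legs. At order $t^n$ they
are finite and involve only $D_j$ with $j<n$.

\emph{The planar part.} Let $u=-tg^2/6$. Define recursively
\begin{equation}
 C^\circ=\frac{\kappa}{p^2+1},\qquad
 D^\circ=\frac{C^\circ}{1+C^\circ\Sigma^\circ},\qquad
 \Sigma^\circ=-\sum_{G\text{ regular}}u^V\bar R_G[D^\circ],
\end{equation}
with all lines of type $0$. These series are rotation invariant, since no phases occur.
Lemma \ref{L2} and induction on $n$ give
\begin{equation}\label{planar}
 \Sigma_n^\circ\preceq^*g^{2n}\jp p^2,\qquad D_n^\circ\preceq^*g^{2n}\jp p^{-2}.
\end{equation}

\emph{The counterterms.} Split each line as $D=D^\circ+D'$. Declare $D^\circ$ to be of
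type $0$ and $D'$ of type $2$. Choose
\begin{equation}
 u_0=u+\sum_\gamma u^{V(\gamma)}c(\gamma)[D^\circ],
\end{equation}
summed over the regular skeletons with at least one line and with legs $1,2,3,4$ in
cyclic order. By Lemma \ref{L1}, the sums in \eqref{dyson} become $\sum u^VR_G^0$,
summed also over the types of the lines. For $N=2$ this holds up to terms from planar
tadpoles and from non-regular parts. All such terms are independent of $p$.

The polynomial $T_G$ is a constant if $d=2$. If $d=0$ it is a combination of $1$ and
$p^2$, by rotation invariance. We can therefore choose $\delta m^2$ and $\delta z$,
order by order, to cancel the $T_G$ and the constants just mentioned. Then
\begin{equation}\label{split}
 \Sigma=-\frac{ta}{\pt^2}-\sum u^V\bar R_G
       =\Sigma^\circ+\Big(\Pi-\frac{ta}{\pt^2}\Big)+\Xi .
\end{equation}
Here $\Pi$ collects the non-regular graphs with $h=d=0$, and $\Xi$ collects the graphs
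with $d\ge2$ or $h\ge1$.

\emph{The singular part.} We claim that
\begin{equation}\label{sing}
 \Pi_n-\delta_{n1}\frac a{\pt^2}\preceq^*g^n\Big(1+\frac a{\pt^2}\Big).
\end{equation}
Only the lines $D^\circ$ enter $\Pi$. So $\Pi_n\preceq^*g^{2n}(1+\pt^{-2})$ by Lemma
\ref{L2} and \eqref{planar}. This proves \eqref{sing} for $n\ge2$, because then
$2n-2\ge n$.

The term $\Pi_1$ is the integral \eqref{tad} with mass $1$ and with the cutoff
$\kappa$. Without the cutoff it differs from $a/\pt^2$ by a function $\preceq^*g^2$.
Split $1-\kappa$ smoothly into shells $|k|\sim\rho=2^j\Lambda_0$, $j\ge0$. Integration
by parts bounds the contribution of a shell, and its derivatives
$|p|^{|\alpha|}\partial^\alpha$, by $Ka\rho^2(1+\rho|\pt|)^{-3}$. The sum over the
shells is at most $Ka\,\pt^{-2}(1+\Lambda_0|\pt|)^{-1}$. Considering
$|\pt|\le\Lambda_0^{-1/2}$ and $|\pt|>\Lambda_0^{-1/2}$ separately, one finds
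\[
 (1+\Lambda_0|\pt|)^{-1}\le K\ell/\ln\Lambda_0\le Kg\,\ell .
\]
This proves \eqref{sing} for $n=1$.

\emph{The induction.} By \eqref{units} we have $p^2+a/\pt^2\ge g/(K\epsilon)$, and hence
$p^2+m^2+a/\pt^2\ge1/K$. Since $\kappa=1$ for $|p|\le1$, the denominator of \eqref{C} is
comparable to $\jp p^2+a/\pt^2$. It follows that
\begin{equation}\label{Cb}
 C\preceq^*\jp p^{-2}\Big(1+\frac a{\pt^2}\Big)^{-1},\qquad
 D_0'=C-C^\circ\preceq^*\jp p^{-4}.
\end{equation}
We show by induction that
\begin{equation}\label{ind}
 D_n'\preceq^*g^n\jp p^{-4},
\end{equation}
which also justifies the type given to $D'$. Suppose that \eqref{ind} holds below order
$n$. In a graph of order $n$ with $V$ vertices, the orders of the lines add up to $n-V$.
By multilinearity its bound carries the factor
\begin{equation}\label{count}
 g^{2V}g^{n-V}\le g^{n+1},
\end{equation}
and even $g^{2n}$ if $d=0$. Two-leg graphs with $h\ge1$ occur only for $n\ge2$, where
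$g^{2n}/\epsilon\le g^{n+1}$. Lemma \ref{L2} thus gives $\Xi_n\preceq^*g^{n+1}$. With
\eqref{planar} and \eqref{split}--\eqref{Cb} we obtain, for $1\le j\le n$,
\begin{equation}\label{key}
 C\Sigma_j-C^\circ\Sigma_j^\circ
 =C(\Sigma_j-\Sigma^\circ_j)+(C-C^\circ)\Sigma_j^\circ\preceq^*g^j\jp p^{-2},
\end{equation}
while $C^\circ\Sigma^\circ_j\preceq^*g^{2j}$. Now $D_n$ is a sum of products
$\pm C(C\Sigma_{j_1})\cdots(C\Sigma_{j_r})$ with $j_1+\dots+j_r=n$, and $D_n^\circ$ is
the same sum formed from $C^\circ$ and $\Sigma^\circ$. Replacing one factor at a time
proves \eqref{ind}.

By \eqref{key}, $C\Sigma_n\preceq g^n$. In the limit
$\Gamma_n'^{(2)}=(p^2+m^2)C\Sigma_n$, which gives \eqref{main2}. For $N\ge4$, the
Proposition at $\Lambda=0$ and \eqref{count} give $\Gamma_n^{(N)}\preceq g^{n+1}$.
Restoring $\mu$ gives \eqref{mainN}. This proves Theorem \ref{T1}.

For Theorem \ref{T2} take $\mu=m=1$ and omit the terms $a/\pt^2$, so that $C=C^\circ$.
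The expansion is now in $tg^2$, so we may put $g=1$, and $\epsilon$ is a fixed number.
Take $\Pi$ from \eqref{split}. The counterterm cancels it, which leaves
$\Sigma=\Sigma^\circ+\Xi$. The same induction gives $\Xi_n\preceq^*1$ and
$D_n'\preceq^*\jp p^{-4}$. Hence $\Sigma_n\preceq\jp p^2$, and
$\Gamma_n^{(N)}\preceq1$ for $N\ge4$. \qed

\subsection{Comments}

\begin{itemize}
\item \emph{The full chain of redefinitions.} Replace $Z$ in \eqref{new} by
$Z/(1+C\Sigma)$. The new two-point function is then exactly $p^2+m^2$. Since
$C\Sigma_n\preceq g^n$, the higher functions still obey \eqref{mainN}. So the quadratic
part can be freed even of its logarithms, and no pole appears elsewhere.

\item \emph{Schwinger functions.} The connected functions of the original field are
trees built from $D$ and the $\Gamma^{(N)}$ with $N\ge4$. Their coefficients are
therefore $\preceq g^n$. They are locally integrable to every power and converge as
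tempered distributions. No additional degrees of freedom are used.

\item \emph{The bound \eqref{main2} is attained at $n=2$, up to the power of $\ell$.}
Let $m>0$. Besides a logarithmic tadpole term, $\Pi_2$ consists of two sunset graphs.
Each is a nonplanar tadpole whose vertex is a subtracted planar bubble,
\[
 B(q)=\mathrm{const}-\frac1{16\pi^2}\int_0^1dx\,\ln\big(1+x(1-x)q^2\big).
\]
Together they give $-\frac{g^4}{18}\int_q\e^{\im q\times p}B(q+p)/(q^2+1)$. For large $q$,
the function $B(q+p)/(q^2+1)$ is $-\ln|q|/(8\pi^2q^2)$ plus a symbol of order $-2$. Hence
$\Pi_2=a^2\pt^{-2}\big(\ln(1/|p|)+O(1)\big)$ for small $p$. Moreover
$\Sigma_2-\Pi_2\preceq g^3$ there, and $Z=m^2\pt^2a^{-1}(1+O(p^2/g^2))$. Thus
\begin{equation}
 \Gamma_2'^{(2)}(p)=\frac{g^2m^2}{24\pi^2}\ln\frac1{|p|}+O(g^2)
 \qquad\text{uniformly for }|p|\le g^2 .
\end{equation}
In particular, $g^n$ in \eqref{main2} cannot be replaced by the naive $g^{2n}$.

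\item \emph{One logarithm cannot be removed.} Let $P=p_1+p_2\to0$ at fixed $p_1,p_3$,
with $p_1$, $p_3$ and $p_1\pm p_3$ nonzero. Six one-loop graphs have the legs $1,2$ on one
face and $3,4$ on the other. Four are in the channel $(12|34)$, and one is in each crossed
channel. Each has the form $\e^{\im\varphi}\int_k\e^{\pm\im k\times P}C(k)C(k+Q)$ with
$Q$ bounded. Here $\varphi=O(|P|)$ by (P1), since joining the legs $3$ and $4$ gives a
regular graph. Each integral equals $(8\pi^2)^{-1}\ln(1/|P|)+O(1)$. The other one-loop
graphs are regular, or have face momenta that stay away from zero, so they are bounded. With the weight $-(g^2/6)^2$ per
graph,
\begin{equation}\label{log}
 \Gamma_2^{(4)}=-\frac{g^4}{48\pi^2}\ln\frac1{|p_1+p_2|}+O(1).
\end{equation}
Now substitute $\phi\to f_1\phi+f_3\phi^3+\dots$ in the effective action. Let the kernels
be translation invariant series in $t$, with coefficients that are continuous wherever
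the momenta of all their legs are nonzero, and let $f_1|_{t=0}\ne0$ there. The four-point
function is multiplied by $\prod_if_1(p_i)$ and acquires terms $f_1\Gamma^{(2)}f_3$, which
stay bounded in this limit. The singularity \eqref{log} therefore survives at order $t^2$.
\end{itemize}

\section{Conclusion and outlook}

The resummed perturbation series of the action \eqref{action} is finite at every order
with the three usual counterterms, for every $m\ge0$. After the redefinition \eqref{new}
its $n$-th term is $O(g^n)$ up to logarithms, and no vertex function has a power-like
IR-singularity. The transfer of the pole to higher functions found in \cite{G} comes from
expanding $Z^{1/2}$ in the coupling. By \eqref{log}, a regular redefinition cannot remove
all the logarithms as well.

These are statements about each order of a series. We claim neither its convergence nor a
nonperturbative construction. The invertibility of $\theta$ enters in \eqref{int} and in
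Lemma \ref{L2}, so degenerate $\theta$ is not covered. An extension to gauge theories would
need a counterpart of \eqref{new} that respects the BRST-symmetry.

\end{document}
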